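\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\FZ}{\mathrm{FZ}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\slf}{\mathfrak{f}}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{ex}[subsection]{Example}
\newtheorem{con}[subsection]{Conventions}

\begin{document}

\title[The top Faber--Zagier relation via a Laplacian]
{The Polishchuk operator and the top Faber--Zagier relation via a Laplacian}
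\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Drummond-Cole and Tavakol showed that in genus $3k-1$ the Polishchuk operator
turns the vanishing of the class $p_{3,1}^{2k}$ on the universal Jacobian into
the top Faber--Zagier relation.
We give a short proof by realizing the operator as a Laplacian in finitely many
variables.
The cancellation of $\psi$-classes, which is the hard part of the theorem, then
comes from permuting the variables.
\end{abstract}

\maketitle

\section{Introduction}

The kappa classes of Mumford \cite{Mu} generate the tautological ring of the
moduli space $\CM_g$ of smooth curves.
Faber and Zagier proposed an explicit family of relations among these classes,
and Pandharipande and Pixton \cite{PP} proved them.
The universal Jacobian is another source of relations.
Building on work of Polishchuk \cite{P1,P2}, Yin \cite{Y} produced relations by
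applying a second order differential operator $\DD$ to classes which vanish for
reasons of weight.

Drummond-Cole and Tavakol \cite{DT} connected the two constructions: one of
Yin's relations is the top Faber--Zagier relation.
Theirs is the only proof of this that we know of.
It expands a power of $\DD$ as a sum over trivalent graphs, and most of the
effort goes into showing that the terms containing $\psi$ cancel.
That step uses a decomposition of graphs into cores and trees, a generating
function in five variables, the diagonal of an analytic series, and a
differential equation.

This note gives a proof which needs none of these.
We substitute weighted power sums for the generators, and the chain rule shows
that $\DD$ becomes a Laplacian $\frac12\sum_a t_a\partial_{x_a}^2$.
The kappa classes become symmetric functions of the numbers $t_a$, while $\psi$
becomes the single number $t_0$.
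The relation, after a correction which vanishes in genus $3k-1$, is visibly
symmetric in the $t_a$, so it cannot involve $\psi$.
We may then put $t_0=0$, where the variables separate and the Faber--Zagier
series appears.
Section~\ref{sec:final} records the origins of the ingredients.

\begin{con}
All Chow rings have rational coefficients.
We write $[F]_{z^k}$ for the coefficient of $z^k$ in a power series $F$.
\end{con}

\section{The tautological ring of the universal Jacobian}
\label{sec:jacobian}

Let $g\ge2$, let $\pi\colon\CC_g=\CM_{g,1}\to\CM_g$ be the universal curve, and
let $\psi\in\CH^1(\CC_g)$ be its relative canonical class.
The kappa classes are $\kappa_n=\pi_*(\psi^{n+1})$, so that $\kappa_0=2g-2$.
Let $\J_g\to\CC_g$ be the universal Jacobian.
We keep the same names for the pullbacks of these classes.

The Beauville decomposition makes $\CH^*(\J_g)$ a bigraded ring.
The piece $\CH_{(i,j)}(\J_g)$ consists of the classes of codimension
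$\frac{i+j}{2}$ on which pullback along multiplication by $m$ acts as $m^i$, for
all integers $m$.
It is zero for $i>2g$, and pullback identifies $\CH^n(\CC_g)$ with
$\CH_{(0,2n)}(\J_g)$; see \cite[Section 2]{Y}.
The tautological ring of $\J_g$ is generated by $\psi$ and the classes
\[
p_{i,j}=\mathcal F\bigl(\theta^{\frac{j-i+2}{2}}\cdot[C]_{(j)}\bigr)
\in\CH_{(i,j)}(\J_g),
\]
where $j\ge0$, $0\le i\le j+2$ and $i\equiv j\pmod 2$.
Here $\mathcal F$ is the Fourier transform, $\theta$ is the theta class, and the
$[C]_{(j)}$ are the Beauville components of the curve, embedded by means of the
marked point.
A symbol $p_{i,j}$ with a negative index stands for zero.

The following formulas of Yin are the starting point both here and in \cite{DT}.

\begin{thm}[{\cite[Theorem 3.6, Corollary 3.8 and (3.7)]{Y}}]
\label{thm:yin}
The lowering operator $\slf$ of the $\fsl_2$ action on $\CH^*(\J_g)$ acts on
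polynomials in $\psi$ and the $p_{i,j}$ as the \emph{Polishchuk operator}
\begin{equation}\label{eq:D}
\begin{split}
\DD={}&\frac12\sum_{i,j,i',j'}
\Bigl(\psi\,p_{i-1,j-1}\,p_{i'-1,j'-1}
-\tbinom{i+i'-2}{i-1}p_{i+i'-2,j+j'}\Bigr)
\partial_{p_{i,j}}\partial_{p_{i',j'}}\\
&+\sum_{i,j}p_{i-2,j}\,\partial_{p_{i,j}},
\end{split}
\end{equation}
where the binomial coefficient is zero if $i=0$ or $i'=0$.
Moreover, for $n\ge0$,
\begin{equation}\label{eq:kappa}
p_{0,2n}=\psi^n+\frac1{2^{n+1}}\sum_{r=0}^n\binom{n+1}{r+1}\psi^{n-r}\kappa_r.
\end{equation}
\end{thm}

\begin{notation}
To compare relations we work in the free polynomial ring
$\Lambda=\QQ[\psi,p_{i,j}]$, with indices in the range above.
In particular $p_{0,0}$ is a variable.
We give $p_{i,j}$ bidegree $(i,j)$ and $\psi$ bidegree $(0,2)$, and call the
first degree the \emph{weight}.
The triangular system \eqref{eq:kappa} defines elements $\kappa_n\in\Lambda$ of
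bidegree $(0,2n)$, beginning with $\kappa_0=2p_{0,0}-2$.
The weight zero part of $\Lambda$ is then the polynomial ring
\[
\Lambda_0=\QQ[\psi,\kappa_0,\kappa_1,\dots].
\]
Formula \eqref{eq:D} defines a $\Lambda_0$-linear operator on $\Lambda$ of
bidegree $(-2,0)$.
So if $F$ has bidegree $(6k,2k)$, then $\DD^{3k}F$ is a polynomial in
$\psi,\kappa_0,\dots,\kappa_k$, of degree at most $k$ in $\psi$.
\end{notation}

\section{The top Faber--Zagier relation}
\label{sec:FZ}

\begin{dfn}
Define rational numbers $c_n$ by
\[
A(z)=\sum_{m\ge0}\frac{(6m)!}{(3m)!\,(2m)!}\Bigl(\frac z{72}\Bigr)^m
=\exp\Bigl(\sum_{n\ge1}c_nz^n\Bigr).
\]
The \emph{top Faber--Zagier relation} in genus $3k-1$ is $\FZ_k=0$, where
\[
\FZ_k=\Bigl[\exp\Bigl(-\sum_{n\ge1}c_n\kappa_nz^n\Bigr)\Bigr]_{z^k}.
\]
\end{dfn}

We shall prove the main theorem of \cite{DT} in the following explicit form.

\begin{thm}\label{thm:main}
Let $k\ge1$ and $g=3k-1$.
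In the polynomial ring $\QQ[\psi,\kappa_1,\dots,\kappa_k]$ we have
\begin{equation}\label{eq:main}
\DD^{3k}\bigl(p_{3,1}^{2k}\bigr)\Big|_{\kappa_0=2g-2}
=\frac{(2k)!\,(3k)!}{4^k}\,\FZ_k.
\end{equation}
Hence the relation on $\CC_g$ given by the vanishing of $p_{3,1}^{2k}$ on $\J_g$
is a nonzero multiple of the pullback of the top Faber--Zagier relation.
Its product with $\psi$ pushes forward to a nonzero multiple of that relation on
$\CM_g$.
\end{thm}

\begin{ex}
Take $k=1$ and write $g$ for $p_{0,0}$.
From \eqref{eq:D} we get
\begin{align*}
\DD(p_{3,1}^2)&=2p_{1,1}p_{3,1}+\psi p_{2,0}^2-6p_{4,2},\\
\DD^2(p_{3,1}^2)&=2p_{1,1}^2+(4g-2)\psi p_{2,0}-8p_{2,2},\\
\DD^3(p_{3,1}^2)&=(6g^2-2g)\psi-10p_{0,2}=6g(g-2)\psi-\tfrac52\kappa_1.
\end{align*}
At $g=2$ the $\psi$ term disappears and we are left with
$-\frac52\kappa_1=3\,\FZ_1$.
\end{ex}

As in \cite{DT}, the proof has two parts.
In Section~\ref{sec:laplace} we introduce the Laplacian and use it to prove
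\eqref{eq:main} at $\psi=0$.
In Section~\ref{sec:psi} we use it again to show that the left side of
\eqref{eq:main} does not involve $\psi$.

\section{Realization of the Polishchuk operator as a Laplacian}
\label{sec:laplace}

\begin{dfn}
Let $t=(t_0,\dots,t_N)$ be a tuple of complex numbers with $t_1,\dots,t_N$
nonzero.
We call $t$ \emph{degenerate} if $t_0=0$, and \emph{balanced} if $t_0\neq0$ and
$\sum_{a=0}^N1/t_a=0$.
\end{dfn}

Fix a tuple of either kind.
Take variables $x_0,\dots,x_N$, put $y_a=x_a-x_0$, and let
$W=\Cx[y_1,\dots,y_N]$ be the ring of translation invariant polynomials in the
$x_a$.
It is preserved by the Laplacian
\[
\Delta=\frac12\sum_{a=0}^Nt_a\,\partial_{x_a}^2.
\]
Define a ring homomorphism $\rho\colon\Lambda\to W$ by $\rho(\psi)=t_0$ and
\begin{equation}\label{eq:P}
\rho(p_{i,j})=P_{i,j}\coloneqq-\sum_{a=1}^N\frac1{t_a}
\Bigl(\frac{t_0+t_a}2\Bigr)^{\frac{j-i+2}2}\,\frac{y_a^i}{i!}.
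\end{equation}
Finally, put $\lambda=\sum_{a=1}^Ny_a/t_a$ and write $\equiv$ for congruence
modulo the ideal $t_0\lambda W$.
For degenerate $t$ this is equality.

\begin{lem}\label{lem:laplace}
Let $F\in\Lambda$ have weight $2d$, and let $f\in W$ be homogeneous of degree
$2d$ with $\rho(F)\equiv f$.
Then $\rho(\DD^dF)=\Delta^df$.
\end{lem}

\begin{proof}
Put $P_{i,j}=0$ for $i<0$, and let $P_{1,-1}=-\lambda$, as given by the sum in
\eqref{eq:P}.
Differentiating that sum, we find
\begin{align*}
\Delta P_{i,j}&=P_{i-2,j},\\
\sum_{a=0}^Nt_a\,\partial_{x_a}P_{i,j}\,\partial_{x_a}P_{i',j'}
&=t_0P_{i-1,j-1}P_{i'-1,j'-1}-\tbinom{i+i'-2}{i-1}P_{i+i'-2,j+j'}.
\end{align*}
The first line holds because $\Delta$ acts on polynomials in $y_a$ as
$\frac12(t_0+t_a)\partial_{y_a}^2$.
In the second line the first term comes from $a=0$, since
$\partial_{x_0}P_{i,j}=-P_{i-1,j-1}$, and the other comes from $a\ge1$.

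The right sides are the images under $\rho$ of the coefficients in \eqref{eq:D},
except that $P_{1,-1}=-\lambda$ while $p_{1,-1}=0$.
As $P_{1,-1}$ occurs only with a factor $t_0$, the chain rule gives
\[
\Delta\rho(G)\equiv\rho(\DD G)\qquad\text{for all }G\in\Lambda.
\]

Next, $\Delta$ respects congruences.
This is clear for degenerate $t$.
For balanced $t$ we have $\lambda=\sum_{a=0}^Nx_a/t_a$, so for $h\in W$
translation invariance gives
\[
\Delta(\lambda h)=\lambda\,\Delta h+\sum_{a=0}^N\partial_{x_a}h
=\lambda\,\Delta h.
\]
By induction $\rho(\DD^dF)\equiv\Delta^df$.
Both sides are constants, and the only constant in $t_0\lambda W$ is zero.
\end{proof}

The next two lemmas show that there are enough maps $\rho$ to detect identities
among the kappa variables.

\begin{lem}\label{lem:kappa}
For $n\ge1$ we have $\rho(\kappa_n)=-\sum_{a=0}^Nt_a^n$.
The value of $\rho(\kappa_0)$ is $-N-1$ if $t$ is balanced and $-N-2$ if $t$ is
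degenerate.
\end{lem}

\begin{proof}
If $t$ is degenerate, then $P_{0,2n}=-2^{-n-1}\sum_{a=1}^Nt_a^n$.
If $t$ is balanced, then
\begin{align*}
P_{0,2n}&=t_0^n-\sum_{a=0}^N\frac{(t_0+t_a)^{n+1}}{2^{n+1}\,t_a}\\
&=t_0^n-\frac1{2^{n+1}}\sum_{r=0}^n\binom{n+1}{r+1}t_0^{n-r}\sum_{a=0}^Nt_a^r.
\end{align*}
In each case compare with \eqref{eq:kappa}.
\end{proof}

\begin{lem}\label{lem:roots}
Let $b=(b_1,\dots,b_k)\in\Cx^k$ and $M\ge k+2$.
There are $M$ distinct nonzero complex numbers whose reciprocals sum to zero and
whose $n$th powers sum to $-b_n$ for $1\le n\le k$.
\end{lem}

\begin{proof}
Take the roots of $T^M+e_1T^{M-1}+\dots+e_kT^{M-k}+\varepsilon$.
By Newton's identities we can choose $e_1,\dots,e_k$ so that the first $k$ power
sums are as required for every $\varepsilon$.
For all but finitely many $\varepsilon$ the roots are distinct and nonzero.
Their reciprocals sum to zero because the polynomial has no linear term.
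\end{proof}

\begin{prop}\label{prop:psi0}
In $\QQ[\kappa_0,\dots,\kappa_k]$ we have
\[
\DD^{3k}\bigl(p_{3,1}^{2k}\bigr)\Big|_{\psi=0}=\frac{(2k)!\,(3k)!}{4^k}\,\FZ_k.
\]
\end{prop}

\begin{proof}
Let $t$ be degenerate.
Then $\Delta$ acts on $W$ as $\frac12\sum_{a\ge1}t_a\partial_{y_a}^2$, and
$\rho(p_{3,1})=-\sum_{a\ge1}y_a^3/(6t_a)$.
Lemma~\ref{lem:laplace} and the multinomial theorem give
\[
\frac{\rho\bigl(\DD^{3k}(p_{3,1}^{2k})\bigr)}{(2k)!\,(3k)!}
=\sum_{\substack{r_1+\dots+r_N=3k\\ s_1+\dots+s_N=2k}}\ \prod_{a=1}^N
\frac1{r_a!\,s_a!}\Bigl(\frac{t_a}2\partial_{y_a}^2\Bigr)^{r_a}
\Bigl(-\frac{y_a^3}{6t_a}\Bigr)^{s_a}.
\]
A nonzero term has $2r_a\le3s_a$ for every $a$.
Both sides of this inequality sum to $6k$, so $(r_a,s_a)=(3m_a,2m_a)$ with
$\sum m_a=k$.
The $a$th factor is then
\[
\frac{(6m_a)!}{(3m_a)!\,(2m_a)!}\Bigl(\frac{t_a}{4\cdot72}\Bigr)^{m_a}.
\]
By Lemma~\ref{lem:kappa}, the whole sum is therefore
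\[
\frac1{4^k}\Bigl[\prod_{a=1}^NA(t_az)\Bigr]_{z^k}
=\frac1{4^k}\Bigl[\exp\Bigl(\sum_{n\ge1}c_nz^n\sum_{a=1}^Nt_a^n\Bigr)\Bigr]_{z^k}
=\frac{\rho(\FZ_k)}{4^k}.
\]
Choosing $t_1,\dots,t_N$ by Lemma~\ref{lem:roots}, we see that the two
polynomials in the statement agree at $(-N-2,b)$ for every $N\ge k+2$ and every
$b\in\Cx^k$.
Hence they are equal.
\end{proof}

\section{The cancellation of \texorpdfstring{$\psi$}{psi}-classes by symmetry}
\label{sec:psi}

The cubic $\rho(p_{3,1})$ is centered at $x_0$, so it singles out the index $0$.
We move its center to the mean of the $x_a$ by passing to the element
\[
v=\kappa_0\,p_{3,1}-2\,p_{1,1}\,p_{2,0}\in\Lambda,
\]
which also has bidegree $(3,1)$.

\begin{prop}\label{prop:symmetry}
The polynomial $\DD^{3k}(v^{2k})\in\QQ[\psi,\kappa_0,\dots,\kappa_k]$ does not
involve $\psi$.
\end{prop}

\begin{proof}
Call this polynomial $R$.
Fix $b\in\Cx^k$ and $N\ge k+1$, and let $t=(t_0,\dots,t_N)$ be a balanced tuple
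given by Lemma~\ref{lem:roots}.
Let $\bar x$ be the mean of $x_0,\dots,x_N$ and put $u=\bar x-x_0\in W$.
We have $\rho(\kappa_0)=-(N+1)$ and
\[
-2P_{1,1}=\sum_{a=1}^N\Bigl(1+\frac{t_0}{t_a}\Bigr)y_a\equiv(N+1)u.
\]
Recalling that $y_0=0$, we obtain
\[
\frac{6\,\rho(v)}{N+1}\equiv\sum_{a=0}^N\frac{y_a^3-3uy_a^2}{t_a}
\equiv\sum_{a=0}^N\frac{(y_a-u)^3}{t_a}
=\sum_{a=0}^N\frac{(x_a-\bar x)^3}{t_a}.
\]
The second congruence holds because $\sum y_a/t_a=\lambda\equiv0$ and
$\sum1/t_a=0$.
By Lemmas~\ref{lem:laplace} and~\ref{lem:kappa},
\[
R(t_0,-N-1,b)
=\Delta^{3k}\Biggl(\biggl(\frac{N+1}6
\sum_{a=0}^N\frac{(x_a-\bar x)^3}{t_a}\biggr)^{2k}\Biggr).
\]
This holds for every ordering of $t_0,\dots,t_N$.
The number on the right does not depend on the ordering, because a permutation
of the $t_a$ is undone by renaming the $x_a$.
So $R(\psi,-N-1,b)$, which has degree at most $k$ in $\psi$, takes the same
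value at $N+1>k$ distinct points and is constant.
Thus the coefficient in $R$ of any positive power of $\psi$ vanishes at
$(-N-1,b)$ for all $N\ge k+1$ and $b\in\Cx^k$, and is therefore zero.
\end{proof}

It remains to see that in genus $3k-1$ we lose nothing by passing to $v$.
This is the usual $\fsl_2$ computation.

\begin{lem}\label{lem:sl2}
If $F\in\Lambda$ has weight $2d-2$, then
\[
\DD^d(p_{2,0}F)=d\,(p_{0,0}-d+1)\,\DD^{d-1}F.
\]
\end{lem}

\begin{proof}
Since $p_{1,-1}=0$, formula \eqref{eq:D} gives
\[
[\DD,p_{2,0}]=p_{0,0}-\sum_{i,j}i\,p_{i,j}\,\partial_{p_{i,j}},
\]
which acts on elements of weight $w$ as multiplication by $p_{0,0}-w$.
The elements $F,\DD F,\dots,\DD^{d-1}F$ have weights $2d-2,2d-4,\dots,0$, with
sum $d(d-1)$, and $\DD^dF=0$.
Hence
\[
\DD^d(p_{2,0}F)=\sum_{r=0}^{d-1}\DD^{d-1-r}[\DD,p_{2,0}]\,\DD^rF
=\bigl(d\,p_{0,0}-d(d-1)\bigr)\DD^{d-1}F.\qedhere
\]
\end{proof}

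\subsection{Proof of the main theorem}
The difference $v^{2k}-\kappa_0^{2k}p_{3,1}^{2k}$ has the form $p_{2,0}F$ with
$F$ of weight $6k-2$.
Setting $\kappa_0=6k-4$ is the same as setting $p_{0,0}=3k-1$, so
Lemma~\ref{lem:sl2} with $d=3k$ gives
\[
(6k-4)^{2k}\,\DD^{3k}\bigl(p_{3,1}^{2k}\bigr)\Big|_{\kappa_0=6k-4}
=\DD^{3k}\bigl(v^{2k}\bigr)\Big|_{\kappa_0=6k-4}.
\]
Since $6k-4\neq0$, Proposition~\ref{prop:symmetry} shows that the left side of
\eqref{eq:main} does not involve $\psi$.
We may therefore compute it at $\psi=0$, and Proposition~\ref{prop:psi0} proves
\eqref{eq:main}.

On $\J_g$ the class $p_{3,1}^{2k}$ has weight $6k=2g+2$, so it is zero.
Apply $\slf^{3k}$.
By Theorem~\ref{thm:yin} and \eqref{eq:main}, the resulting relation in
$\CH_{(0,2k)}(\J_g)=\CH^k(\CC_g)$ is
\[
\frac{(2k)!\,(3k)!}{4^k}\,\pi^*\FZ_k=0.
\]
Finally, $\pi_*(\psi\cdot\pi^*\FZ_k)=(2g-2)\,\FZ_k$ by the projection formula.
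This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Final remarks}
\label{sec:final}

The substitution \eqref{eq:P} is suggested by an analogy, on which the proof
does not rely.
Think of $\{0,\dots,N\}$ as a curve with marked point $0$ and canonical class
$a\mapsto t_a$, and of $h\mapsto-\sum_ah(a)/t_a$ as integration over the curve,
as in a torus localization formula.
The balancing condition then says that $\kappa_{-1}=0$, and permuting the
indices moves the marked point.
By Lemma~\ref{lem:kappa} the curves we use have negative genus, which is why
$\kappa_0$ was kept as a variable until the last step.

Several ingredients have earlier sources.
Rewriting an operator on power sums in terms of the underlying variables is a
standard device, familiar from the cut-and-join and Calogero--Sutherland
operators.
Polishchuk \cite{P1} already noted a likeness between his operators and those
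acting on the cohomology of Hilbert schemes of points.
The commutator in Lemma~\ref{lem:sl2} is the $\fsl_2$ relation of \cite{P1,Y}.
The computation in one variable in Proposition~\ref{prop:psi0} is the classical
expansion of the Airy integral as a perturbed Gaussian; see \cite{BJP} for its
role in the Faber--Zagier relations.
The proposition itself corresponds to the count of closed trivalent graphs in
\cite[Section 4]{DT}.

The element $v$ satisfies $\DD v=0$, and is a multiple of the primitive part of
$p_{3,1}$.
The principle that the primitive part of $\bigwedge^3H^1$ does not see the base
point is well known from the Johnson homomorphism \cite{J} and the Ceresa cycle.
It underlies the description of tautological cohomology classes by trivalent
graphs due to Kawazumi and Morita \cite{KM}, which Morita \cite{Mo} used to find
a relation of degree $k$ in genus $3k-1$ in cohomology.
Proposition~\ref{prop:symmetry} is a form of this principle in the free ring
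$\Lambda$.

\end{document}
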